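\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dimv}{\mathbf{dim}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}

\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\ww}{{\mathbf w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
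\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Minimal singularities for representation-directed algebras
and extended Dynkin quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be a minimal degeneration of a module $M$ over a
representation-directed algebra. We prove that the pointed variety
$(\ov{\CO}_M,N)$ is smoothly equivalent to a variety of matrices of rank at
most one, and that the degeneration has codimension one if $M$ and $N$ have no
common direct summand. This extends Bongartz's theorem on Dynkin quivers, and
it characterizes finite representation type among the connected algebras with
a preprojective component. We also list the minimal singularities, of
arbitrary codimension, for extended Dynkin quivers.
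\end{abstract}

\section{Introduction and the main results}

We work over an algebraically closed field $k$ of any characteristic. Algebras
are associative and finitely generated, modules are finite dimensional, and
$[X,Y]$ stands for $\dim_k\Hom_A(X,Y)$. The $A$-module structures on $k^d$
form an affine variety, on which $\GL_d(k)$ acts by change of basis. Let
$\CO_M$ be the orbit corresponding to a $d$-dimensional module $M$. We write
$M\leq N$, and call $N$ a \emph{degeneration} of $M$, if
$\CO_N\subseteq\ov{\CO}_M$. The codimension of $\CO_N$ in $\ov{\CO}_M$ is then
$$
\codim(M,N)=[N,N]-[M,M].
$$
A proper degeneration $M<N$ is \emph{minimal} if no module $L$ satisfies
$M<L<N$. It is \emph{disjoint} if no indecomposable module is a direct summand
of both $M$ and $N$.

Two pointed varieties are \emph{smoothly equivalent} if a third one admits
smooth pointed morphisms to both of them \cite{Hes}. The class of
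$(\ov{\CO}_M,N)$ is denoted by $\Sing(M,N)$, and the class of a regular point
by $\Reg$. For representations of a quiver, the usual varieties of
representations give the same classes \cite{Bgeo}. The classes $\Sing(M,N)$ of
the minimal degenerations are the \emph{minimal singularities} of $A$. If $A$
is representation-finite, they are the singularities of the orbit closures at
the general points of their boundaries.

Three series will appear. For $r\geq1$, let $\BA_r$ and $\mathbf a_r$ be the
classes of the origin in
$$
\{(x,y,z)\in k^3;\;x^{r+1}=yz\}\quad\text{and}\quad
\{x\in\mathbb M_{r+1}(k);\;x^2=0,\ \rk x\leq1\},
$$
respectively. For $r\geq0$ and $p,q\geq1$, let $\BC_r(p,q)$ be the class of
the origin in
$$
\{u\otimes v\otimes c;\;u\in k^p,\ v\in k^q,\ c\in\CC_r\},\quad
\CC_r=\{(s^r,s^{r-1}t,\ldots,t^r);\;s,t\in k\},
$$
where $\CC_0=k$ by convention. Thus $\BC_0(p,q)$ is given by the $p\times q$
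matrices of rank at most one, $\BC_0(1,1)=\Reg$, and $\BC_r(1,1)$ is the cone
over a rational normal curve for $r\geq1$.

Kraft and Procesi \cite{KP} found that the minimal singularities of nilpotent
matrices are $\BA_r$ and $\mathbf a_r$, and Kempken \cite{Kem} treated
oriented cycles. Bongartz \cite{Bmin} proved that those of Dynkin quivers are
the $\BC_0(p,q)$. The decisive fact there is that minimal disjoint
degenerations have codimension one; a conceptual proof was given by Bongartz
and Fritzsche \cite{BF}. This proof uses that the algebra is hereditary and
that its quadratic form is positive definite.

Our main result needs neither property. A finite dimensional algebra is
\emph{representation-directed} if it is representation-finite and its
Auslander--Reiten quiver has no oriented cycle. All representation-finite
algebras which are simply connected or tilted are of this kind.

\begin{thm}\label{main}
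Let $M<N$ be a minimal degeneration of modules over a representation-directed
algebra. Then there are $p,q\geq1$ such that
$$
\Sing(M,N)=\BC_0(p,q)\qquad\text{and}\qquad\codim(M,N)=p+q-1.
$$
If the degeneration is disjoint, then $\codim(M,N)=1$.
\end{thm}

The proof shows that exactly two indecomposable modules occur more often in
$N$ than in $M$, and that $p$ and $q$ are their multiplicities in $N$.

\begin{cor}\label{charact}
For a connected finite dimensional algebra $A$ with a preprojective component,
the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $A$ is representation-finite,
\item[(2)] $\codim(M,N)=1$ for all minimal disjoint degenerations $M<N$,
\item[(3)] $\Sing(M,N)=\Reg$ for all minimal disjoint degenerations $M<N$.
\end{enumerate}
\end{cor}

We turn to extended Dynkin quivers. The minimal singularities of the Kronecker
quiver were determined by Bender and Bongartz \cite{BB}. For an arbitrary
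extended Dynkin quiver, Zwara \cite{Z} showed that a degeneration of
codimension two has type $\BA_r$ or $\BC_r(1,1)$. Bongartz, Frank and Wolters
\cite{BFW} proved that minimal disjoint degenerations have codimension at most
two. Common direct summands can raise the codimension without bound and change
the singularity. The reductions used for Theorem~\ref{main} take care of them,
and together with these two results they give the complete list.

\begin{thm}\label{tame}
Let $M<N$ be a minimal degeneration of representations of an extended Dynkin
quiver. Then $\Sing(M,N)$ is one of the types $\BA_r$, $\mathbf a_r$ and
$\BC_r(p,q)$.
\end{thm}

In both theorems it follows that $\ov{\CO}_M$ is normal and Cohen--Macaulay
along $\CO_N$. We do not settle the case of representation-finite algebras
whose Auslander--Reiten quiver has oriented cycles.

Section~\ref{reductions} reduces both theorems to extensions of two
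indecomposable modules. In Section~\ref{directed} we show that if such an
extension gives a minimal degeneration of codimension greater than one, then a
complete curve of extensions restricts the support of an associated functor.
Section~\ref{obstruction} contains an obstruction, valid in every finite
directed Auslander--Reiten quiver, which comes from non-nilpotent modules over
preprojective algebras. The two are combined in Section~\ref{proofs}.

\section{Minimal degenerations and extensions}\label{reductions}

We shall use the following known results.

\begin{prop}\label{known}
Let $M\leq N$ be $A$-modules.
\begin{enumerate}
\item[(1)] If $[X,M]=[X,N]$ and $[M,X]=[N,X]$, then
$\Sing(M\oplus X,N\oplus X)=\Sing(M,N)$ \textup{\cite[Thm.2]{Bmin}}.
\item[(2)] If $\codim(M,N)=1$, then $\Sing(M,N)=\Reg$
\textup{\cite[Thm.1.1]{Zcodim1}}.
\item[(3)] Let $N=U\oplus V$, $[U,M]=[U,N]$, $[M,V]=[N,V]$ and
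$\codim(M,N)=2$. Then $\Sing(M,N)=\BC_r(1,1)$ for some $r\geq1$
\textup{\cite[Thm.1.1]{Zrat}}.
\item[(4)] Let $A$ be a path algebra, $0\to U\to M\to V\to0$ an exact sequence
and $N=U\oplus V$. If $[U\oplus M,M]=[U\oplus M,N]$, then $\Sing(M,N)=\Reg$
\textup{\cite[Cor.2.5]{Z}}.
\item[(5)] Let $F:\Mod A\to\Mod A'$ be an exact functor, where $A$ and $A'$
are finite dimensional. If $[FX,FY]-[X,Y]$ is given by a bilinear form on the
Grothendieck group, then $\Sing(FM,FN)=\Sing(M,N)$
\textup{\cite[Thm.1.2]{Zsmo}}.
\end{enumerate}
\end{prop}

In the rest of this section, $A$ is representation-directed or the path
algebra of an extended Dynkin quiver. By \cite{Bext} in the first case, and by
\cite{Bdeg} and \cite{Zext} in the second, $A$ has two properties:
\begin{itemize}
\item For modules with the same dimension vector, $M\leq N$ is equivalent to
$[-,M]\leq[-,N]$, and also to $[M,-]\leq[N,-]$.
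\item If $M<N$ is minimal, then $M$ is the middle term of a short exact
sequence whose end terms have direct sum $N$.
\end{itemize}
In particular, no indecomposable module is a proper degeneration.

Let $\eps\in\Ext^1_A(V,U)$ be the class of $0\to U\to E\to V\to0$. We define a
contravariant functor $G_\eps$ by
$$
G_\eps(X)=\{\eps f;\;f\in\Hom_A(X,V)\}\subseteq\Ext^1_A(X,U).
$$
It is the cokernel of $\Hom_A(-,E)\to\Hom_A(-,V)$, so $G_\eps(X)$ has
dimension
$$
g_\eps(X)=[X,U\oplus V]-[X,E].
$$
Dually, $g^*_\eps(X)=[U\oplus V,X]-[E,X]$ is the dimension of the space of
push-outs $f\eps$, $f\in\Hom_A(U,X)$. We have
\begin{equation}\label{codim}
\codim(E,U\oplus V)=g^*_\eps(U)+g^*_\eps(V)+g_\eps(E).
\end{equation}

The next lemma is a version of Bongartz's structure theorem
\cite[Thm.4]{Bmin}. We include its short proof.

\begin{lem}\label{structure}
Let $M<N$ be minimal. Then $M\simeq E\oplus N'$ and
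$N\simeq U\oplus V\oplus N'$, where $U$ and $V$ are indecomposable, $E$ is the
middle term of a class $\eps\in\Ext^1_A(V,U)$, and $E<U\oplus V$ is minimal
and disjoint. Moreover, $g_\eps(V)=g_\eps^*(U)=1$, and for each indecomposable
summand $Z$ of $N'$,
$$
g_\eps(Z)\neq0\ \Rightarrow\ Z\simeq V,\qquad
g^*_\eps(Z)\neq0\ \Rightarrow\ Z\simeq U.
$$
\end{lem}

\begin{proof}
Let $\eta$ be an extension with middle term $M$ whose end terms have sum $N$.
Decompose the end terms into indecomposables, and let $\eps\in\Ext^1_A(V,U)$
be a non-zero component of $\eta$. Then $0\neq g_\eps\leq g_\eta$, so
$M\leq E\oplus N'<N$, where $N=U\oplus V\oplus N'$. Hence $M\simeq E\oplus N'$
and $E<U\oplus V$ is minimal. It is disjoint, since cancelling a common
summand would make $U$ or $V$ a proper degeneration.

Let $Z$ be $V$ or an indecomposable summand of $N'$, and let $f:Z\to V$
satisfy $\eps f\neq0$. Replace the summand $U\oplus Z$ of $N$ by the middle
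term of $\eps f$. As $G_{\eps f}\subseteq G_\eps$, the resulting module $L$
satisfies $M\leq L<N$. Thus $G_{\eps f}=G_\eps$, and $\eps=\eps fh$ for some
$h:V\to Z$. Then $fh$ is not nilpotent, so $f$ is an isomorphism. This proves
the claims about $g_\eps$, and those about $g^*_\eps$ are dual.
\end{proof}

By Proposition~\ref{known}(1), the summands of $N'$ other than $U$ and $V$ may
be removed. This preserves $\Sing(M,N)$, the codimension and minimality, and
we assume it done in the two proofs below.

\begin{prop}\label{cone}
In the situation of Lemma~\ref{structure}, assume that
$g_\eps(U)=g^*_\eps(V)=0$. Let $p$ and $q$ be the multiplicities of $U$ and
$V$ in $N$, and let $c=\codim(E,U\oplus V)$.
\begin{enumerate}
\item[(1)] If $c=1$, then $\Sing(M,N)=\BC_0(p,q)$ and $\codim(M,N)=p+q-1$.
\item[(2)] If $c=2$, then $\Sing(M,N)=\BC_r(p,q)$ for some $r\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
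Here $U\not\simeq V$ and $N=U^p\oplus V^q$. We use a bundle construction of
the kind introduced in \cite{Bmin}. Let $\CX$ be the open set of points
$L\in\ov{\CO}_M$ with $[U,L]=[U,M]$ and $[L,V]=[M,V]$. It contains $N$, and
the spaces $\Hom_A(U^p,L)$ and $\Hom_A(L,V^q)$ form vector bundles on it. Let
$\CZ$ be the variety of quadruples $(L,\iota,\pi,s)$, where $L\in\CX$,
$$
0\to U^p\xrightarrow{\iota}L\xrightarrow{\pi}V^q\to0
$$
is exact, and $s$ is a $k$-linear section of $\pi$.

The projection $\CZ\to\CX$ is smooth at a split sequence. Indeed, the pairs
$(L,\pi)$ form a vector bundle. Where $\Hom_A(U^p,\pi)$ is surjective, the
maps $\iota$ with $\pi\iota=0$ form another one. Exactness is then an open
condition, and the sections $s$ form an affine bundle.

On the other hand, the linear isomorphism $(\iota,s)$ puts $L$ in block
triangular form. This identifies $\CZ$ with an open subset of the product of
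$\GL_d(k)$, the space of coboundaries, and the closed cone
$$
C'=\{\eta\in\Ext^1_A(V^q,U^p);\;
M\text{ degenerates to the middle term of }\eta\}.
$$
So $\Sing(M,N)$ is the class of $(C',0)$. The orbit $\CO_N$ and the point
$0\in C'$ have the same preimage in $\CZ$, whence $\codim(M,N)=\dim C'$.

Let $C\subseteq\Ext^1_A(V,U)$ be the cone obtained in the same way from
$E<U\oplus V$. By minimality, each non-zero $\eta\in C'$ has middle term $M$,
so $g_\eta(V)=g^*_\eta(U)=1$. Viewed as a $p\times q$ matrix with entries in
$\Ext^1_A(V,U)$, it therefore has proportional columns and proportional rows.
Thus $\eta=u\otimes v\otimes\eta_0$. Its middle term is the sum of
$U^{p-1}\oplus V^{q-1}$ and the middle term of $\eta_0$. Consequently
$$
C'=\{u\otimes v\otimes\eta_0;\;u\in k^p,\ v\in k^q,\ \eta_0\in C\}.
$$

We have $\dim C=c$. If $c=1$, then $C$ is a line by
Proposition~\ref{known}(2). If $c=2$, then by Proposition~\ref{known}(3) the
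cone $C$ is normal, with multiplicity $r$ and embedding dimension $r+1$ at the
origin. So $\BP C$ is an irreducible curve of degree $r$ spanning a $\BP^r$,
that is, a rational normal curve.
\end{proof}

\begin{prop}\label{self}
In the situation of Lemma~\ref{structure}, assume that $U\simeq V$ and
$\codim(E,U^2)\leq2$. Then $\Sing(M,N)=\mathbf a_{n-1}$, where $n$ is the
multiplicity of $U$ in $N$.
\end{prop}

\begin{proof}
We have $g_\eps(U)=g^*_\eps(U)=1$, and $g_\eps(E)=0$ by \eqref{codim}. Writing
$[U,U]=1+e$, we obtain
$$
[U,E]=[E,U]=1+2e,\qquad[E,E]=2+4e.
$$
Let $D=k[t]/(t^2)$, and let $t$ act on $E$ as the composition $E\to U\to E$.
Then $E$ is free over $D$. The exact functor $F=E\otimes_D-$ sends $k$ to $U$
and $D$ to $E$, and its values are modules over a finite dimensional factor of
$A$. The equalities above say that $[FX,FY]-[X,Y]=e\dim_kX\dim_kY$. By
Proposition~\ref{known}(5),
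$\Sing(M,N)=\Sing(D\oplus k^{n-2},k^n)=\mathbf a_{n-1}$.
\end{proof}

\section{Extensions over representation-directed algebras}\label{directed}

In this section and the next, $A$ is representation-directed. We refer to
\cite{ARS} and \cite{Rin} for Auslander--Reiten theory. Let $\Gamma$ be the
Auslander--Reiten quiver and $\tau$ its translation. There are no multiple
arrows, and every $\tau$-orbit contains a projective and an injective vertex.
We write $X\preceq Y$ if there is a path from $X$ to $Y$. This is a partial
order, and $[X,Y]>0$ implies $X\preceq Y$.

For a vertex $X$, let $X^+$ be the sum of its direct successors. The minimal
left almost split map $X\to X^+$ has cokernel $\tau^{-1}X$. If $X$ is
injective, this map is surjective and $\tau^{-1}X=0$.

The category of indecomposable modules is the mesh category of $\Gamma$
\cite[(2.3)]{Rin}. So a contravariant $k$-linear functor $F$ on $\Mod A$ is
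the same as a family of spaces $F(X)$ and of maps $F(Y)\to F(X)$, one for each
arrow $X\to Y$, such that
\begin{equation}\label{mesh}
F(\tau^{-1}X)\to F(X^+)\to F(X)
\end{equation}
is a complex for every vertex $X$.

We fix a non-split extension $\eps:\ 0\to U\to E\to V\to0$ with $U$ and $V$
indecomposable. We put $G=G_\eps$ and $g=g_\eps$, and denote by $m(X)$ the
multiplicity of a vertex $X$ in $E$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(1)] If $m(X)>0$, then $U\prec X\prec V$.
\item[(2)] Let $X\neq U,V$ and $F=G$. Then the first map in \eqref{mesh} is
injective, the second is surjective, and
$g(X^+)=g(X)+g(\tau^{-1}X)+m(X)$.
\item[(3)] $G$ is generated by the line $G(V)$ and vanishes on projective
modules. We have $g(\tau^{-1}U)\neq0$, and $g(X)\neq0$ implies
$\tau^{-1}U\preceq X\preceq V$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If a component $U\to X$ or $X\to V$ were zero or invertible, the sequence
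would split.

(2) Every map from $X$ to $U$ or to $V$ factors through $X^+$. For $V$ this
gives the surjectivity. For $U$ it shows that, if $X$ is not injective, then
\begin{equation}\label{ext}
0\to\Ext^1_A(\tau^{-1}X,U)\to\Ext^1_A(X^+,U)\to\Ext^1_A(X,U)
\end{equation}
is exact, which gives the injectivity. The formula holds because
$[X,L]-[X^+,L]+[\tau^{-1}X,L]$ is the multiplicity of $X$ in $L$, for any
module $L$.

(3) The first sentence and the bound $X\preceq V$ follow from the definition
of $G$. By (2), a vertex of the support of $G$ other than $\tau^{-1}U$ has a
direct predecessor in the support. This gives the rest.
\end{proof}

By (1), indecomposable modules have no self-extensions. Hence
$g(U)=g^*_\eps(V)=0$, and \eqref{codim} becomes
\begin{equation}\label{codim2}
\codim(E,U\oplus V)=1+g(E).
\end{equation}

Let $K(X)$ be the quotient of $\Hom_A(X,V)$ by the maps which factor through a
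power of $E$. Let $\eta\in\Ext^1_A(V,U)$ be any class with middle term $E$.
Then the functor $K$ is the quotient of $G_\eta$ by the subfunctor generated
by $G_\eta(E)$. If $m(X)=0$, the second map in \eqref{mesh} is surjective for
this subfunctor. So Lemma~\ref{basic} gives, for $F=G_\eta$ and for $F=K$,
\begin{equation}\label{coker}
F(X)=\operatorname{Coker}\bigl(F(\tau^{-1}X)\to F(X^+)\bigr)
\quad\text{if }X\neq V\text{ and }m(X)=0.
\end{equation}
(For $X=U$ both sides vanish.)

From now on we assume that $E<U\oplus V$ is minimal. Then every non-zero
$\eta\in\Ext^1_A(V,U)$ with $g_\eta\leq g$ has middle term $E$, and
$g_\eta=g$. We call a vertex $T$ \emph{critical} if $m(T)>0$ and
$g(\tau^{-1}T)>0$.

\begin{prop}\label{support}
Let $T$ be critical. Then $K(Z)\neq0$ implies $\tau^{-1}T\preceq Z$. In
particular, $K(T^+)=0$.
\end{prop}

\begin{proof}
Let $\CV$ be the set of vertices $Z$ with $\tau^{-1}T\not\preceq Z$. It is
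closed under predecessors, and it contains $\tau^{-1}U$ by Lemma~\ref{basic}.
Let $B$ be the projective variety of subfunctors $F\subseteq\Ext^1_A(-,U)$
which have dimension function $g$ and coincide with $G$ on $\CV$.

We claim that $B$ is infinite. To construct its points, choose the subspaces
$F(Z)$, $Z\notin\CV$, in an order compatible with $\preceq$. Only the case
$g(Z)>0$ needs attention. Then $Z=\tau^{-1}X$ with $X\neq U,V$. By
\eqref{ext}, the possible choices for $F(Z)$ are the $g(Z)$-dimensional
subspaces of the kernel of $F(X^+)\to F(X)$. This kernel has dimension at
least
$$
g(X^+)-g(X)=g(Z)+m(X).
$$
So the construction can always be continued, and there are infinitely many
choices at $Z=\tau^{-1}T$.

Let $F\in B$ and let $\eta$ span $F(V)$. Then $G_\eta\subseteq F$. By
minimality, $G_\eta=F$ and $\eta$ has middle term $E$. In particular,
$F\mapsto F(V)$ is an injective morphism from $B$ to $\BP\Ext^1_A(V,U)$. On an
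irreducible projective curve $B'\subseteq B$, the lines $F(V)$ therefore form
a line bundle $\CL$ of negative degree.

Let $Z\in\CV$. Since $F(Z)=G(Z)$ for all $F\in B'$, pulling back extensions
defines a surjection of vector bundles
$$
\Hom_A(Z,V)\otimes\CL\to G(Z)\otimes\CO_{B'}.
$$
At each point its kernel consists of maps which factor through $E$. Hence
$K(Z)\otimes\CL$ is a quotient of the trivial bundle $G(Z)\otimes\CO_{B'}$. As
$\CL$ has no non-zero sections, $K(Z)=0$.
\end{proof}

\begin{lem}\label{Y}
Assume that $g(E)>0$. Let $Y$ be maximal among the vertices with $m(Y)>0$ and
$g(Y)>0$.
\begin{enumerate}
\item[(1)] If $X\succ Y$, then $G_\eta(X)=K(X)$ for all $\eta$ with middle
term $E$.
\item[(2)] No vertex $T\succeq Y$ is critical, and $\dim_kK(Y^+)\geq2$.
\item[(3)] Each linear form on $K(Y^+)$ factors through
$G_\eta(Y^+)\to G_\eta(Y)$ for some $\eta$ with middle term $E$.
\end{enumerate}
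\end{lem}

\begin{proof}
Part (1) follows from the maximality of $Y$. A critical vertex $T\succeq Y$
would have $K(T^+)=G(T^+)\neq0$, contrary to Proposition~\ref{support}. In
particular $g(\tau^{-1}Y)=0$, and $g(Y^+)=g(Y)+m(Y)\geq2$.

To prove (3), we construct a functor $F$ with dimension function $g$. Let
$F=K$ on the proper successors of $Y$. Let $F(Y)$ be a $g(Y)$-dimensional
quotient of $K(Y^+)$ through which the given form factors. At the remaining
vertices $X$, taken in descending order, let $F(X)$ be any $g(X)$-dimensional
quotient of the cokernel of $F(\tau^{-1}X)\to F(X^+)$. Such a quotient exists
by Lemma~\ref{basic}.

The functor $F$ is generated by $F(V)$ and vanishes on projective modules. By
the Auslander--Reiten formula, $\Ext^1_A(-,U)$ is dual to
$\underline{\Hom}_A(\tau^{-1}U,-)$. So a non-zero linear form on
$F(\tau^{-1}U)$ defines a non-zero morphism $F\to\Ext^1_A(-,U)$. Its image is
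$G_\eta$, where $\eta$ is the image of the class of $1_V$. By minimality,
$\eta$ has middle term $E$ and $F\to G_\eta$ is an isomorphism.
\end{proof}

\section{Transversals in the Auslander--Reiten quiver}\label{obstruction}

By a \emph{transversal} we mean a subquiver $\Sigma$ of $\Gamma$, not
necessarily full, which meets each $\tau$-orbit at most once. Its quadratic
form is
$$
\chi_\Sigma(\ww)=\sum_Zw_Z^2-\sum_{Z\to Z'}w_Zw_{Z'}.
$$
Representations of $\Sigma$ will be contravariant, like our functors. A
property holds for the \emph{general} representation of dimension vector $\ww$
if it holds on a dense open set of such representations.

The form $\chi_\Sigma$ need not be positive definite. For instance, an almost
split sequence with four middle terms yields a transversal of type
$\widetilde{\mathbb D}_4$. Bautista and Brenner \cite{BaBr} bounded the number
of times a non-Dynkin sectional subquiver can be repeated in a finite
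Auslander--Reiten quiver. Proposition~\ref{obstr} below is a restriction in a
similar spirit, which requires no knowledge of the shape of $\Sigma$.

The translation quiver $\BZ\Sigma$ has as vertices the symbols $\tau^nZ$, for
$n\in\BZ$ and $Z\in\Sigma$. Each arrow $Z\to Z'$ of $\Sigma$ gives arrows
$$
\tau^nZ\to\tau^nZ'\qquad\text{and}\qquad\tau^{n+1}Z'\to\tau^nZ.
$$
We call $n$ the \emph{level} of $\tau^nZ$. This vertex is \emph{real} if the
module $\tau^nZ$ is non-zero. The real vertices and the arrows between them
form a subquiver of $\Gamma$. A functor on $\BZ\Sigma$ is a contravariant
representation satisfying the mesh relations.

Fix a source $Y$ of $\Sigma$, and let $W$ be a representation of $\Sigma$. We
call a functor $H$ on $\BZ\Sigma$ \emph{$W$-admissible} if
\begin{enumerate}
\item[(a)] $H$ is generated by its restriction to $\Sigma$, and this
restriction is a quotient of $W$;
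\item[(b)] $H(x)=0$ implies $H(\tau x)=0$, for all $x$ of non-negative level.
\end{enumerate}
Such a functor vanishes on the negative levels. Let $\ov H$ be its quotient by
the subfunctor generated by $H(Y)$. We say that $W$ is \emph{confined} if
$\ov H$ is supported on real vertices for every $W$-admissible $H$.

\begin{prop}\label{obstr}
Let $\Sigma$ be a transversal with a unique source $Y$, and let $\ww$ be a
dimension vector with positive entries and $w_Y=1$. If the general
representation of dimension vector $\ww$ is confined, then
$\chi_\Sigma(\ww)\geq1$.
\end{prop}

\begin{proof}
Suppose that $\chi_\Sigma(\ww)\leq0$. Every vertex $Z$ of $\Sigma$ is reached
by a path from $Y$. For general $W$, such a path induces a surjection
$W(Z)\to W(Y)$. Fix a dense open set of confined representations with this
property.

\emph{Step 1: a periodic functor.} For an arrow $a:Z\to Z'$ we have the map
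$W_a:W(Z')\to W(Z)$. Consider families of maps $W_a^*:W(Z)\to W(Z')$ which
satisfy the preprojective relations
$$
\sum_{a:Z\to Z'}W_aW_a^*=\sum_{b:Z''\to Z}W_b^*W_b,\qquad Z\in\Sigma.
$$
For fixed $W$ these equations are linear, and the sum of their traces holds
identically. The solution space thus has dimension at least
$1-\chi_\Sigma(\ww)\geq1$. By Lusztig \cite[Thm.12.3]{Lus}, the nilpotent
solutions $(W,W^*)$ form a variety of the same dimension as the space of all
$W$. Hence there is a non-nilpotent solution with $W$ in our open set.

Put $\widetilde W(\tau^nZ)=W(Z)$. Let the arrow $\tau^nZ\to\tau^nZ'$ act by
$(-1)^nW_a$, and the arrow $\tau^{n+1}Z'\to\tau^nZ$ by $W_a^*$. This defines a
functor on $\BZ\Sigma$, whose maps are $\tau$-invariant up to sign. Let $H$ be
the subfunctor generated by level $0$. Then $H(\tau^nZ)\subseteq W(Z)$ is the
sum of the images of the compositions with exactly $n$ starred factors. So
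\begin{equation}\label{decrease}
H(\tau^{n+1}Z)\subseteq H(\tau^nZ),\qquad n\geq0,
\end{equation}
and $H$ is $W$-admissible. Since $(W,W^*)$ is not nilpotent and $\Sigma$ has
no oriented cycle, $H$ is non-zero on every level $n\geq0$.

\emph{Step 2: an injective and a projective vertex.} Let $j\geq1$ be the least
integer such that level $-j$ contains a non-real vertex. Choose such a vertex
$J$ with no non-real proper predecessor on that level. Then $I=\tau J$ is an
injective module, and all proper predecessors of $J$ of level at most $0$ are
real.

Let $L\subseteq\widetilde W$ be the subfunctor generated by $\widetilde W(J)$.
By $\tau$-invariance, $L(x)\subseteq H(\tau^jx)$ for all $x$. By the choice of
the open set, $L$ contains $\widetilde W(\tau^{-j}Y)$. As $W$ is confined, it
follows that
\begin{equation}\label{equal}
L(x)=H(\tau^jx)\qquad\text{whenever $\tau^jx$ is not real.}
\end{equation}
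By Step 1, there is a real vertex $P$ which is a projective module and
satisfies $H(\tau^jP)\neq0$. Take $P$ maximal with these properties for the
path order of $\BZ\Sigma$. By \eqref{equal}, $L(P)\neq0$.

Let $L'$ be the functor which agrees with $L$ on the vertices $x$ with
$P\preceq x\prec J$ in $\BZ\Sigma$, and is zero elsewhere. We claim that $L'$
is supported on real vertices. Otherwise $L'(x)\neq0$ for a non-real $x$,
necessarily of positive level. Then $x=\tau^nP'$ with $P'$ projective and
$n\geq1$. By \eqref{decrease}, $H(\tau^jP')\supseteq H(\tau^jx)\neq0$. Since
$P\preceq x\prec P'$, this contradicts the choice of $P$.

\emph{Step 3: the contradiction.} Extend $L'$ by zero to the vertices and
arrows of $\Gamma$ which do not belong to $\BZ\Sigma$. The mesh relations of
$\Gamma$ hold, so $L'$ is a functor on $\Mod A$. Since $L(P)\neq0$, some path
from $P$ to $J$ acts non-trivially on some $\xi\in L(J)$. The images of $\xi$
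at the direct predecessors of $J$ give an element $\xi'\in L'(I^+)$. By the
mesh relation from $I$ to $J$, it is sent to zero in $L'(I)$.

Our path without its last arrow is a homomorphism $f:P\to I^+$ with
$L'(f)(\xi')\neq0$. But $I\to I^+$ is surjective and $P$ is projective. So $f$
factors through $I\to I^+$, and $L'(f)(\xi')=0$.
\end{proof}

\section{Proof of the main results}\label{proofs}

We begin with Theorem~\ref{main}. Let $A$ be representation-directed, and let
$\eps:\ 0\to U\to E\to V\to0$ be the extension given by Lemma~\ref{structure}.
We keep the notation of Section~\ref{directed}. By Proposition~\ref{cone}(1)
and \eqref{codim2}, it suffices to show that $g(E)=0$.

Suppose that $g(E)>0$, and choose $Y$ as in Lemma~\ref{Y}. Let $\CU$ be the
set of vertices $X\succeq Y$. Let $\Sigma$ be the full subquiver of $\Gamma$
on the vertices
$$
\{Z\in\CU;\;g(Z)>0,\ \tau Z\notin\CU\}.
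$$
It is a transversal, and $Y$ is one of its sources. It contains all direct
successors $Z$ of $Y$ with $g(Z)>0$. An arrow $Z'\to Z$ between non-projective
vertices gives an arrow $\tau Z'\to\tau Z$, and therefore
\begin{equation}\label{closed}
Z'\to Z,\quad Z\in\Sigma,\quad Z'\in\CU,\quad g(Z')>0
\quad\Longrightarrow\quad Z'\in\Sigma.
\end{equation}
Let $R$ be the restriction of $K$ to $\Sigma$, so that $R(Y)=0$. Let $\ww$ be
obtained from $\dimv R$ by changing the entry at $Y$ to $1$.

\begin{lem}\label{form}
We have $\chi_\Sigma(\ww)\leq0$. The general representation $W$ of dimension
vector $\ww$ is indecomposable, is isomorphic to $G$ on
$\Sigma\setminus\{Y\}$, and is a quotient of $G_\eta|_\Sigma$ for some $\eta$
with middle term $E$.
\end{lem}

\begin{proof}
Write $\kappa(X)=\dim_kK(X)$, and consider the sum
$$
\sum_{X\in\CU}\bigl(\kappa(X)-\kappa(\tau^{-1}X)\bigr)
\bigl(\kappa(X)+\kappa(\tau^{-1}X)-\kappa(X^+)\bigr).
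$$
If $m(X)>0$, the first factor vanishes by Lemma~\ref{Y}(2). If $m(X)=0$ and
$X\neq V$, the second factor vanishes by Lemmas~\ref{basic}(2)
and~\ref{Y}(1). The term of $V$ equals $1$, and so does the sum.

Now expand the sum. Each vertex $Z\in\CU$ contributes $\kappa(Z)^2$, and each
arrow $Z'\to Z$ in $\CU$ contributes $-\kappa(Z')\kappa(Z)$. The remaining
terms cancel these contributions exactly when $Z=\tau^{-1}X$ with $X\in\CU$.
By \eqref{closed}, what is left is $\chi_\Sigma(\dimv R)$. Hence
$$
\chi_\Sigma(\dimv R)=1,\qquad\chi_\Sigma(\ww)=2-\kappa(Y^+)\leq0.
$$

Let $Z\in\CU\setminus\Sigma$ satisfy $K(Z)\neq0$. Then $X=\tau Z$ lies in
$\CU$, and $m(X)=0$ by Lemma~\ref{Y}(2). So $K(Z)$ is the kernel of
$K(X^+)\to K(X)$. Together with \eqref{closed}, this shows by ascending
induction that every endomorphism of $R$ extends to $K|_\CU$. The latter is
generated by the line $K(V)$. Thus $R$ has only scalar endomorphisms, and
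since $\chi_\Sigma(\dimv R)=1$, its orbit is open.

The general $W$ is therefore given by $R$ and a non-zero linear form
$K(Y^+)\to W(Y)$. It is indecomposable because $R$ is. The other claims follow
from Lemma~\ref{Y}(1) and (3).
\end{proof}

\begin{lem}\label{confined}
The general representation $W$ of dimension vector $\ww$ is confined.
\end{lem}

\begin{proof}
Choose $\eta$ as in Lemma~\ref{form}, and let $H$ be $W$-admissible. All
vertices of $\BZ\Sigma$ in this proof have non-negative level. Let $\CR$ be
the set of vertices $X$ of $\Gamma$ such that no $T\succeq X$ is critical. It
is closed under successors, and it contains the support of $K$ by
Proposition~\ref{support}.

We first prove two statements about the real vertices $x$ lying in $\CR$:
\begin{enumerate}
\item[(i)] $H(y)=0$ for each non-real direct successor $y$ of $x$;
\item[(ii)] there are surjections $G_\eta(x)\to H(x)$ which commute with the
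arrows of $\BZ\Sigma$.
\end{enumerate}
We use descending induction for the order of $\Gamma$. In (i), write
$y=\tau^nP$ with $P$ projective and $n\geq1$. The vertex $\tau^{-n}x$ is real
and has an arrow to $P$, so $x\prec P$ in $\Gamma$. By induction $H(P)$ is a
quotient of $G_\eta(P)=0$, and (b) gives $H(y)=0$.

On level $0$, (ii) holds by (a). Let $x$ have positive level. We may assume
that $H(x)\neq0$. Then $H(\tau^{-1}x)\neq0$, so $g(\tau^{-1}x)>0$ by
induction. Hence $x\neq V$, and $m(x)=0$ because $x$ is not critical. Define a
map $G_\eta(x^+)\to H(x)$ as follows. On the summands belonging to arrows
$x\to y$ of $\BZ\Sigma$ it is the composition $G_\eta(y)\to H(y)\to H(x)$, and
on the other summands it is zero. This map is surjective by (a) and (i). It
kills the image of $G_\eta(\tau^{-1}x)$ by the mesh relation for $H$. By
\eqref{coker}, it induces the required surjection.

Now put $K(x)=0$ for non-real $x$. We construct compatible surjections
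$K(x)\to\ov H(x)$ for all $x$, which will prove the lemma. This time we use
descending induction for the order of $\BZ\Sigma$. On level $0$ the
surjections exist, since $K=G_\eta$ away from $Y$ and $\ov H(Y)=0$.

Let $x$ have positive level and $\ov H(x)\neq0$. By (a), $\ov H(y)\neq0$ for
some arrow $x\to y$. By induction $K(y)\neq0$, so $y$ is real and lies in
$\CR$. By (b), $H(\tau^{-1}x)\neq0$. Statement (i) for $y$ shows that
$\tau^{-1}x$ is real, and then (ii) gives $g(\tau^{-1}x)>0$. So $\tau^{-1}x$
is not projective, $x$ is real, and $x\neq V$. As $K(x^+)\neq0$,
Proposition~\ref{support} shows that $x$ is not critical, whence $m(x)=0$.
Thus \eqref{coker} applies to $K$ at $x$, and the surjection is constructed as
before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have found a pair $(\Sigma,\ww)$ with the following properties:
\begin{enumerate}
\item[(1)] $\Sigma$ is a transversal with vertices in $\CU$, and $Y$ is a
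source of $\Sigma$;
\item[(2)] $\ww$ has positive entries, $w_Y=1$ and $\chi_\Sigma(\ww)\leq0$;
\item[(3)] the general $W$ is indecomposable and confined, and its restriction
to $\Sigma\setminus\{Y\}$ embeds into that of $G$.
\end{enumerate}
If $Y$ is the only source, this contradicts Proposition~\ref{obstr}. We reduce
to that case by the reflection functors of \cite{BGP}.

Let $Z\neq Y$ be a source of $\Sigma$. As $W$ is indecomposable, the map
$\bigoplus_{Z\to Z'}W(Z')\to W(Z)$ is surjective. By (3), $g(Z)$ and $g(Z^+)$
are positive. Hence $Z\neq U,V$, and $m(Z)=0$ by the maximality of $Y$. So
\eqref{mesh} is a short exact sequence for $G$ at $Z$, and the kernel of the
above surjection embeds into $G(\tau^{-1}Z)$. If this kernel is non-zero, then
$\tau^{-1}Z$ is real, and we replace $Z$ by $\tau^{-1}Z$. Otherwise we delete
$Z$. We obtain a transversal $\Sigma'\subseteq\BZ\Sigma$ and the reflected
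representation $W'$ of $\Sigma'$.

Reflections preserve the value of the quadratic form, indecomposability and
generality. So (1)--(3) hold for the new pair, once we know that $W'$ is
confined. Let $H'$ be $W'$-admissible. If $Z$ was deleted, extend $H'$ by zero
to $\BZ\Sigma$. Let $H$ be obtained from $H'$ by putting $H(\tau^{-1}Z)=0$.
The space $H(Z)$ is a quotient of the cokernel of
$H'(\tau^{-1}Z)\to\bigoplus_{Z\to Z'}H'(Z')$. Hence $H|_\Sigma$ is a quotient
of $W$, and $H$ is $W$-admissible. The functors $\ov H$ and $\ov{H'}$ agree on
all non-real vertices, so $W'$ is confined.

Each step deletes a vertex or moves it forward in the finite quiver $\Gamma$.
The process therefore stops with $Y$ as the only source. This contradiction
shows that $g(E)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{charact}]
If $A$ is representation-finite, its preprojective component is the whole
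Auslander--Reiten quiver, and Theorem~\ref{main} gives (2). Condition (2)
implies (3) by Proposition~\ref{known}(2).

If $A$ is representation-infinite, it has a tame concealed factor algebra
\cite{HV}. Let $S$ be a simple regular module in a homogeneous tube of this
factor, and let $E$ be its non-split self-extension. An indecomposable summand
of a module $L$ with $E\leq L\leq S^2$ admits non-zero maps to and from $S$,
so it lies in the same tube. Hence $E<S^2$ is minimal and disjoint. The
functor $E\otimes_D-$, where $D=k[t]/(t^2)$, is exact and fully faithful. By
Proposition~\ref{known}(5), $\Sing(E,S^2)=\mathbf a_1\neq\Reg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tame}]
Apply Lemma~\ref{structure} and remove the summands of $N'$ other than $U$ and
$V$. By \cite[Thm.1]{BFW},
$$
\codim(E,U\oplus V)\leq2.
$$
For an oriented cycle, $U$ and $V$ lie in one tube, and this bound is
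\cite[Lem.3.1]{BFW}. If $U\simeq V$, we use Proposition~\ref{self}. Otherwise
$N=U^p\oplus V^q$, and there are three cases up to duality.

If $g_\eps(U)=g_\eps^*(V)=0$, then Proposition~\ref{cone} applies.

If $g_\eps(U)=0$ and $g^*_\eps(V)>0$, then $q=1$ by Lemma~\ref{structure}, and
$g_\eps(E)=0$ by \eqref{codim}. The sequence $0\to U^p\to M\to V\to0$
satisfies the condition of Proposition~\ref{known}(4), so $\Sing(M,N)=\Reg$.

If both numbers are positive, then $p=q=1$ and $\codim(M,N)=2$. By
\cite[Thm.1.1]{Z}, $\Sing(M,N)$ is $\BA_r$ or $\BC_r(1,1)$.
\end{proof}

\begin{ex}
All types in Theorem~\ref{tame} occur already for the Kronecker quiver
(compare \cite{BB}). The types $\BA_r$ and $\mathbf a_r$ occur in any tube, by
\cite{KP}. Identify the indecomposable preprojective representations $P_n$,
$n\geq0$, with the line bundles $\CO(n)$ on $\BP^1$. Then
$\Ext^1(P_{r+2},P_0)$ is dual to the space of binary forms of degree $r$. The
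middle term of any non-zero class degenerates to $P_1\oplus P_{r+1}$, and it
equals this module exactly for the multiples of the evaluations at points.
Hence
$$
P_0^{p-1}\oplus P_1\oplus P_{r+1}\oplus P_{r+2}^{q-1}<P_0^p\oplus P_{r+2}^q
$$
is a minimal degeneration. By the proof of Proposition~\ref{cone}, its type is
$\BC_r(p,q)$.
\end{ex}

\end{document}
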